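# Discreteness of transmission eigenvalues without solving the transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the García–Vesalainen–Zubeldia theorems on the discreteness of transmission eigenvalues for higher-order elliptic operators with higher-order perturbations. It rests on one interior estimate and one integration by parts, and it never solves an inhomogeneous transmission problem. It also removes the smoothness, unique continuation and dimension hypotheses, and it allows either sign of the contrast in the Helmholtz case.

## 1. Results and background

Let $\Omega\subset\mathbb R^n$ be bounded, open and nonempty, with no assumption on its boundary. Let $P$ be a formally self-adjoint elliptic operator of order $k\ge1$ with constant coefficients, bounded from below. Let $V\in L^\infty(\Omega)$ and
$$W=\sum_{|\alpha|<k}W_\alpha\partial^\alpha ,$$
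where the $W_\alpha\in L^\infty(\Omega)$ vanish near $\partial\Omega$. The functions $V$ and $W_\alpha$ may be complex. "Near $\partial\Omega$" means almost everywhere outside a compact subset of $\Omega$.

We seek $v,w\in L^2(\Omega)$ with $v-w\in H^k_0(\Omega)$ that solve the Schrödinger problem
$$(P+W+V-\lambda)v=0,\qquad (P-\lambda)w=0, \tag{S}$$
or the Helmholtz problem
$$(P+W-\lambda(1+V))v=0,\qquad (P-\lambda)w=0. \tag{H}$$
The second equation forces $w,v\in H^k_{\rm loc}(\Omega)$ (Lemma 2), so $Wv$ is defined. We call $\lambda$ an *eigenvalue* if there is a solution $(v,w)\ne(0,0)$. Its *multiplicity* is the dimension of the space of solutions.

**Theorem A.** *Suppose that $\operatorname{Re}(e^{i\theta}V)\ge\delta$ near $\partial\Omega$, for some $\theta\in\mathbb R$ and $\delta>0$. Then the eigenvalues of* (S) *have finite multiplicity and no accumulation point in $\mathbb C$.*

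**Theorem B.** *Let $0<\delta\le1$. Suppose that $\operatorname{Re}(1+V)\ge\delta$ in $\Omega$, and that one of the following holds near $\partial\Omega$:*

- $(+)$ $\ \operatorname{Re}V\ge\delta$;
- $(-)$ $\ \operatorname{Re}V\le-\delta$ *and* $|\operatorname{Im}V|\le\delta/2$.

*Then the nonzero eigenvalues of* (H) *have finite multiplicity and no accumulation point in $\mathbb C\setminus\{0\}$. If $W=0$, they do not accumulate at $0$ either.*

### Previous results

For the Laplacian, discreteness goes back to Colton, Kirsch and Päivärinta [3]. Hitrik, Krupchyk, Ola and Päivärinta [5] treated higher-order $P$ with a sign-definite multiplicative perturbation.

Sylvester [12] showed that, for the Laplacian, a sign condition near the boundary suffices. He used upper triangular compact resolvents. Kirsch [7] gave a more elementary proof through inf–sup conditions, and his is the simplest earlier proof I know in that setting. The 2026 survey [2] still refers to these two proofs. Nguyen and Nguyen [8] treated rough second-order operators and degenerate contrasts.

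García, Vesalainen and Zubeldia [4] extended Sylvester's method to general $P$ and $W$. I know of no other proof in that generality.

- Their Theorem 1 is Theorem A under the additional assumption $W_\alpha\in W^{|\alpha|,\infty}$.
- Their Theorem 2 is Theorem B$(-)$ under the same smoothness assumption and three more. The principal part of $P$ lies in a unique continuation class ("class $G$"). The order satisfies $k<n/2$, unless $W=0$ and $P$ is homogeneous. Finally, $\operatorname{Im}V$ is small throughout $\Omega$.

Two points in the statement of [4, Theorem 2] (arXiv version) need comment.

1. It displays the operator $P+W+\lambda V-\lambda$, but its proof treats $P+W+t(1+V)$ at $\lambda=-t$. That is problem (H), as in [12]. The displayed sign is a misprint: Example 1 below shows that the statement is false with it. Theorem B$(+)$, applied to $-V$, shows that the displayed version becomes true if one adds $\operatorname{Re}V\le1-\delta$.
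2. The smallness of $\operatorname{Im}V$ is said to depend on $\Omega$, $P$ and $W$, with $\delta$ fixed beforehand. The last estimate of their proof compares it with $\operatorname{Re}(1+V)\ge\delta$, so their threshold depends on $\delta$ too. Ours is $\delta/2$.

### What is new

The proofs in [4, 7, 8, 12] establish the invertibility of a transmission operator, or of an auxiliary one. This requires an existence argument, by duality, inf–sup conditions or limiting absorption. We omit that step. An a priori estimate with a compact remainder, together with uniqueness at one value of $\lambda$, already gives discreteness. For Theorem A, both come from the single inequality (7), combined with the interior estimate. Theorem B needs only one more test function, $u\pm w$.

So there is no Born approximation, adjoint problem, inf–sup condition or block analysis of a resolvent, which shortens the argument even for $P=-\Delta$. The pseudodifferential calculus, form-boundedness theorem and unique continuation theorems used in [4] are also unnecessary. Beyond elementary Fourier and Hilbert space theory, we use only Rellich's theorem and the analytic Fredholm theorem.

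Several ingredients are known. Pairing the equation for $u=v-w$ with $w$, and the interior smallness of $w$ at large negative $\lambda$, come from [12]. The test function is in the spirit of $T$-coercivity [1]. Lemma 1 belongs to classical semi-Fredholm theory ([9], [6, Ch. IV, §5]), and we give a short direct proof.

Sections 2–5 contain the complete proofs. Section 6 is not used in them.

## 2. A criterion for discreteness

We use the analytic Fredholm theorem in the following form [11, Theorem VI.14 and its corollary]. If $L(\lambda)$ is a holomorphic family of compact operators on a Hilbert space, defined on a disc $U$, and $I-L(\lambda)$ is injective at one point, then the points where it is not injective do not accumulate in $U$.

**Lemma 1.** *Let $X,Y,Z$ be Hilbert spaces and let $K:X\to Z$ be compact. Let $T(\lambda):X\to Y$ be a holomorphic family of bounded operators on a connected open set $D\subset\mathbb C$. Suppose that*

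(i) *for each $\lambda\in D$ there is $C_\lambda$ with $\|x\|\le C_\lambda(\|T(\lambda)x\|+\|Kx\|)$ for all $x\in X$;*

(ii) *$T(\lambda)$ is injective for some $\lambda\in D$.*

*Then each $\ker T(\lambda)$ is finite dimensional, and the points where it is nonzero do not accumulate in $D$.*

*Proof.* The compact operator $K$ is bounded below on $\ker T(\lambda)$, so this kernel is finite dimensional.

Let $G$ be the set where $T(\lambda)$ is injective, and let $a\in\overline G\cap D$. By (i), $T(a)^*T(a)+K^*K$ is coercive, hence invertible. By continuity there is a disc $U\subset D$ about $a$ such that
$$M(\lambda)=T(b)^*T(\lambda)+K^*K$$
is invertible for all $b,\lambda\in U$. Fix $b\in U\cap G$. The holomorphic family
$$I-M(\lambda)^{-1}K^*K=M(\lambda)^{-1}T(b)^*T(\lambda)$$
is injective at $\lambda=b$. By the analytic Fredholm theorem it is injective outside a set with no accumulation point in $U$, and therefore so is $T(\lambda)$.

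In particular $U\subset\overline G$. Thus $\overline G\cap D$ is open, closed in $D$, and nonempty. It equals $D$, so the preceding paragraph applies at every $a\in D$. ∎

## 3. The interior estimate

Write $\|\cdot\|$ and $\langle f,g\rangle=\int_\Omega f\bar g$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\mathbb R^n)$. Elements of $H^k_0(\Omega)$, and functions compactly supported in $\Omega$, are extended by zero. Constants $C$ never depend on $t$, $\lambda$ or the unknown functions.

The symbol $p$ of $P$ is real. With $\rho=(1+|\xi|^2)^{1/2}$, it satisfies $p(\xi)\ge c\rho^k-C$ for some $c>0$. Since $t^{1/k}\rho^{k-1}\le t+\rho^k$, there is $t_0\ge1$ such that
$$\rho^k+t^{1/k}\rho^{k-1}\le C(p(\xi)+t)\qquad(t\ge t_0).$$
By Plancherel's theorem, for $\phi\in L^2(\mathbb R^n)$, $s\in\mathbb R$ and $t\ge t_0$,
$$\|\phi\|_s+t^{1/k}\|\phi\|_{s-1}\le C\|(P+t)\phi\|_{s-k}. \tag{1}$$
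In particular, the left side is finite whenever the right side is.

**Lemma 2.** *Fix $\chi\in C_c^\infty(\Omega)$. If $w,Pw\in L^2(\Omega)$ and $t\ge t_0$, then*
$$\|\chi w\|_k+t^{1/k}\|\chi w\|_{k-1}\le C\big(\|(P+t)w\|+\|w\|\big). \tag{2}$$

*Proof.* Choose $\chi_0,\dots,\chi_k\in C_c^\infty(\Omega)$ with $\chi_k=\chi$ and $\chi_{j-1}=1$ near $\operatorname{supp}\chi_j$. Then
$$(P+t)(\chi_jw)=\chi_j(P+t)w+[P,\chi_j](\chi_{j-1}w).$$
The commutator is a differential operator of order at most $k-1$, with $C_c^\infty$ coefficients independent of $t$. So (1) with $s=j$ gives
$$\|\chi_jw\|_j+t^{1/k}\|\chi_jw\|_{j-1}\le C\big(\|(P+t)w\|+\|\chi_{j-1}w\|_{j-1}\big).$$
Apply this successively for $j=1,\dots,k$. ∎

Now fix a compact set $E\subset\Omega$ outside which the $W_\alpha$ vanish and the boundary hypothesis on $V$ holds. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $E$. Let $X$ be the Hilbert space of pairs $x=(u,w)$ with $u\in H^k_0(\Omega)$ and $w,Pw\in L^2(\Omega)$, and put
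$$\|x\|_X^2=\|u\|_k^2+\|w\|^2+\|Pw\|^2,\qquad Kx=(u,\chi w)\in H^{k-1}(\mathbb R^n)^2 .$$
By (2), $K$ maps $X$ boundedly into pairs of $H^k(\mathbb R^n)$ functions supported in $\overline\Omega$. So $K$ is compact, by Rellich's theorem on a ball containing $\overline\Omega$.

We record three facts about $x\in X$. Since $Ww=W(\chi w)$,
$$\|u\|+\|\chi w\|+\|W(u+w)\|\le C\|Kx\|. \tag{3}$$
By (1) and (2), for $t\ge t_0$,
$$t^{1/k}\|Kx\|\le C\big(\|(P+t)u\|+\|(P+t)w\|+\|w\|\big). \tag{4}$$
Finally,
$$\langle(P-\bar\lambda)u,w\rangle=\langle u,(P-\lambda)w\rangle. \tag{5}$$
This holds by the definition of $Pw$ when $u\in C_c^\infty(\Omega)$, and by density in general.

## 4. Proof of Theorem A

With $u=v-w$, the solutions of (S) form the kernel of the bounded operator
$$T_V(\lambda):X\to L^2(\Omega)^2,\qquad T_V(\lambda)x=\big((P-\lambda)u+(W+V)(u+w),\ (P-\lambda)w\big).$$
It is affine in $\lambda$. We verify the hypotheses of Lemma 1 with $D=\mathbb C$.

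**The main inequality.** For $x\in X$ put $f=(P-\bar\lambda)u+Vw$ and $g=(P-\lambda)w$. By (5),
$$\langle Vw,w\rangle=\langle f,w\rangle-\langle u,g\rangle .$$
Since $\operatorname{Re}(e^{i\theta}V)\ge\delta-C|\chi|^2$ in $\Omega$, it follows that
$$\delta\|w\|^2\le\|f\|\,\|w\|+\|u\|\,\|g\|+C\|\chi w\|^2. \tag{6}$$
Young's inequality and (3) give $\|w\|\le C(\|f\|+\|g\|+\|Kx\|)$. The first component of $T_V(\lambda)x$ differs from $f$ by $(\bar\lambda-\lambda+V)u+W(u+w)$. So, by (3) again,
$$\|w\|\le C\|T_V(\lambda)x\|+C(1+|\operatorname{Im}\lambda|)\|Kx\|. \tag{7}$$

**Hypothesis (i).** By (1), $\|u\|_k\le C\|(P+t_0)u\|$. Reading off $Pu$ and $Pw$ from the definition of $T_V(\lambda)$, and using (3), we get
$$\|u\|_k+\|Pw\|\le C_\lambda\big(\|T_V(\lambda)x\|+\|Kx\|+\|w\|\big).$$
Together with (7), this is (i).

**Hypothesis (ii).** Suppose $T_V(-t)x=0$ with $t\ge t_0$. Then (7) gives $\|w\|\le C\|Kx\|$. Also $(P+t)w=0$ and $(P+t)u=-(W+V)(u+w)$. So (4) and (3) give
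$$t^{1/k}\|Kx\|\le C(\|Kx\|+\|w\|)\le C\|Kx\|.$$
For large $t$ this forces $Kx=0$, and hence $u=w=0$. Lemma 1 now proves Theorem A. ∎

## 5. Proof of Theorem B

The solutions of (H) form the kernel of $T_{-\lambda V}(\lambda)$, which is again affine in $\lambda$. For each fixed $\lambda\neq0$, the potential $-\lambda V$ satisfies the hypothesis of Theorem A outside $E$. So Section 4 gives (i) on $D=\mathbb C\setminus\{0\}$.

**Hypothesis (ii).** Let $\lambda=-t$ with $t$ large, and suppose that
$$(P+t)u+(W+tV)(u+w)=0,\qquad(P+t)w=0. \tag{8}$$
Put $N=(\|u\|^2+\|w\|^2)^{1/2}$. By (4) and (3), $t^{1/k}\|Kx\|\le C(\|Kx\|+tN)$. For large $t$, this and (2) give
$$\|Kx\|\le Ct^{1-1/k}N,\qquad\|\chi w\|\le Ct^{-1/k}N. \tag{9}$$

Pair the first equation of (8) with $u\pm w$, taking the sign from the hypothesis. By (5), $\langle(P+t)u,w\rangle=0$. Set
$$F=|u|^2+\operatorname{Re}\big(V(u+w)\overline{(u\pm w)}\big).$$
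Taking real parts, and using the lower bound for $P$ with (3) and (9), we obtain
$$t\int_\Omega F=-\langle Pu,u\rangle-\operatorname{Re}\langle W(u+w),u\pm w\rangle\le Ct^{1-1/k}N^2. \tag{10}$$

In the two cases,
$$
\begin{aligned}
(+)\quad F&=|u|^2+(\operatorname{Re}V)|u+w|^2,\\
(-)\quad F&=(1+\operatorname{Re}V)|u|^2-(\operatorname{Re}V)|w|^2-2(\operatorname{Im}V)\operatorname{Im}(w\bar u).
\end{aligned}
$$
Outside $E$, both are at least $\frac\delta3(|u|^2+|w|^2)$. For $(+)$ use $|w|^2\le2|u|^2+2|u+w|^2$, and for $(-)$ use $2|u||w|\le|u|^2+|w|^2$. On $E$, the condition $\operatorname{Re}(1+V)\ge\delta$ gives $F\ge\delta|u|^2-C|w|(|u|+|w|)$ in either case. Hence, by (9) and (10),
$$\frac\delta3N^2\le\int_\Omega F+C\|\chi w\|N\le Ct^{-1/k}N^2.$$
So $N=0$ for large $t$, and Lemma 1 proves the first assertion.

**The case $W=0$.** For $\lambda\ne0$, the map $(u,w)\mapsto(u,-\lambda w)$ identifies $\ker T_{-\lambda V}(\lambda)$ with the kernel of
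$$\widetilde T(\lambda)x=\big((P-\lambda-\lambda V)u+Vw,\ (P-\lambda)w\big).$$
Thus $\widetilde T$ satisfies (ii). Moreover, $T_V(\lambda)x-\widetilde T(\lambda)x=((1+\lambda)Vu,0)$ has norm at most $C_\lambda\|Kx\|$. So $\widetilde T$ inherits (i) from $T_V$ on all of $\mathbb C$, and Lemma 1 excludes accumulation at $0$. ∎

Both proofs also show that there are no eigenvalues in some half-line $(-\infty,-C]$.

## 6. Two examples delimiting Theorem B

In both examples $P=-\Delta$, and $r$ is the distance to the origin.

### Example 1: the sign displayed in [4, Theorem 2] must be corrected

We construct data that satisfy the hypotheses of that theorem, yet every $\lambda\in\mathbb C$ is an eigenvalue for the operator $P+W+\lambda V-\lambda$. The reflection below borrows the idea of complementary media [10].

Let $\Omega=\{r<20\}\subset\mathbb R^5$. Then $k=2<n/2$, and the Laplacian is of class $G$. Let $m=0$ on the shells $16<r<17$ and $18<r<19$, and let $m=25/16$ elsewhere. The real potential $V=1-m$ satisfies the hypotheses with $\delta=1/4$.

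Put $W=(4/r-b(r))\partial_r$, where $b$ is smooth and
$$
b=\begin{cases}4/r&\text{on }(0,16]\cup[19,20],\\ -4/(37-r)&\text{on }[17,18],\\ -h_j'/h_j&\text{on }[j,j+1],\ j=16,18.\end{cases}
$$
Here the $h_j$ are smooth, complex and nowhere zero, with
$$h_j(j)=1,\qquad h_{16}(17)=-\tfrac45,\qquad h_{18}(19)=-1,\qquad\int_j^{j+1}h_j=0.$$
To construct $h_j$, define it near the endpoints so that $b$ continues the adjacent formulas. Join these pieces by a path in $\mathbb C\setminus\{0\}$ that equals $1,i,-1,-i$ on four subintervals. Increasing its modulus inside those subintervals adds any desired complex number to the integral.

The coefficients of $W$ are smooth and compactly supported in $\Omega$. For radial $v$, the equation $(P+W+\lambda V-\lambda)v=0$ reads
$$v''+bv'+\lambda mv=0. \tag{11}$$
On the two shells, $v'=v'(j)h_j$. So crossing a shell leaves $v$ unchanged and multiplies $v'$ by $-4/5$ or $-1$, respectively.

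Given $\lambda$, let $w$ be the smooth radial solution of $(P-\lambda)w=0$ with $w(0)=1$. Let $y$ solve (11) on $[19,20]$ with the Cauchy data of $w$ at $20$. Put $v(r)=w(5r/4)$ on $[0,16]$, and continue $v$ as a $C^1$ solution of (11).

The Cauchy data of $v$ at $17$ are $(w(20),-w'(20))$, so $v(r)=y(37-r)$ on $[17,18]$. Its data at $19$ are then $(y(19),y'(19))$, so $v=y$ on $[19,20]$. Thus $v-w\in H^2_0(\Omega)$ with $v,w\ne0$, for every $\lambda$.

### Example 2: if $W\neq0$, eigenvalues can accumulate at zero

This possibility is left undecided in [4]. Let $\Omega$ be the unit ball in $\mathbb R^n$, $n\ge2$. Take $V=-1/2$ and $W=-ia(r)(x_1\partial_2-x_2\partial_1)$, where $a\in C_c^\infty((0,\frac12))$, $0\le a\le1$ and $a\not\equiv0$.

For $\ell\ge1$ put $Y=(x_1+ix_2)^\ell$ and $d=2\ell+n-1$. At $\lambda=-t\le0$, the functions $f(r)Y$ and $g(r)Y$ solve the two equations of (H) if
$$(r^df')'=(\ell a+t/2)r^df,\qquad(r^dg')'=t\,r^dg.$$
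The regular solutions with $f(0)=g(0)=1$ are positive and nondecreasing, and they depend continuously on $t$. Their Wronskian at $r=1$ is
$$\omega_\ell(t)=(f'g-fg')(1)=\int_0^1(\ell a-t/2)\,fg\,r^d\,dr.$$
Clearly $\omega_\ell(0)>0$. For fixed $t>0$ and large $\ell$, monotonicity of $fg$ gives
$$\omega_\ell(t)\le\frac{(fg)(1/2)}{d+1}\Big(\ell\,2^{-d-1}-\frac t2\,(1-2^{-d-1})\Big)<0.$$
So $\omega_\ell$ has a zero in $(0,t)$. At that zero, $v=fY/f(1)$ and $w=gY/g(1)$ have the same Cauchy data on $\partial\Omega$. Hence every interval $(-t,0)$ contains an eigenvalue of (H).
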